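\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The Threshold for the DP Color Function of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,q)$ is the least number of colorings admitted by a $q$-fold cover of $G$. Let $G$ be a connected bipartite graph with $n$ vertices, $m$ edges, maximum degree $\Delta$, and Tutte polynomial $T_G$. Kaul, Mudrock, Sharma, and Ullyot proved that $P_{DP}(G,q)=(-1)^{n-1}q\,T_G(1-q,1)$ once $q\geq m+2^m$, and they asked whether polynomially many colors suffice. We prove that the right side is a lower bound as soon as $q\geq\min\{3\Delta,\,m-n+2\}$, and that it is then attained by exactly the cycle-shattering covers. We use this to show that the worst-case threshold for the formula lies between $2^{\Omega(n/\log n)}$ and $n^22^{3n/2}$, so their question has a negative answer. For planar bipartite graphs on $n\geq6$ vertices the worst-case threshold is exactly $n-2$.
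\end{abstract}

\section{Introduction}\label{intro}

In 1992, Donner~\cite{D92} answered a question of Kostochka and Sidorenko~\cite{KS90} by proving that the list color function of a graph agrees with its chromatic polynomial when the number of colors is large. Attention then turned to how many colors are needed. A series of papers~\cite{T09,WQY17,DZ23} brought the bound down to $|E(G)|-1$, and Zhang and Dong~\cite{ZD26} recently obtained a bound linear in the maximum degree.

Kaul, Mudrock, Sharma, and Ullyot~\cite{KMSU} found a counterpart of Donner's theorem for DP-colorings of bipartite graphs, in which an evaluation of the Tutte polynomial replaces the chromatic polynomial. Their proof needs a number of colors exponential in the number of edges. We show that the two inequalities making up their formula behave very differently. The lower bound holds with a number of colors linear in the maximum degree. The upper bound can fail until the number of colors is almost exponential in the number of vertices.

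\subsection{Preliminaries and DP-Coloring}

Graphs are finite and simple, apart from some auxiliary multigraphs in Section~\ref{tools}. We write $\Delta(G)$ for the maximum degree. If $G$ has $n$ vertices, $m$ edges, and $c$ components, then $\beta(G)=m-n+c$ is its cyclomatic number. We abbreviate $S\cup\{u\}$ and $S\setminus\{u\}$ to $S+u$ and $S-u$. Logarithms are natural unless a base is shown.

DP-coloring is due to Dvo\v{r}\'ak and Postle~\cite{DP18}. A \emph{$q$-fold cover} $\cH=(L,H)$ of $G$ consists of disjoint $q$-sets $L(v)$, for $v\in V(G)$, and a graph $H$ on their union. For each $uv\in E(G)$ the edges of $H$ between $L(u)$ and $L(v)$ form a perfect matching, and $H$ has no other edges. We say that this matching lies \emph{above} $uv$. Thus all our covers are \emph{full} in the terminology of~\cite{KMSU}, which does not affect the minimum defined below. A \emph{transversal} picks one vertex from each $L(v)$. It \emph{violates} $uv\in E(G)$ if the vertices picked from $L(u)$ and $L(v)$ are adjacent in $H$.

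A path or cycle in $H$ is \emph{rainbow} if it meets each $L(v)$ at most once. The cover is \emph{cycle-shattering}~\cite{KMSU} if no transversal violates every edge of a cycle of $G$, or equivalently if $H$ has no rainbow cycle. Let $s(G)$ be the least $q$ for which $G$ has a cycle-shattering $q$-fold cover.

Covers can be built from a finite group $\Gamma$. Give each ordered pair of adjacent vertices a label $\gamma(u,v)=\gamma(v,u)^{-1}\in\Gamma$, put $L(v)=\{v\}\times\Gamma$, and join $(u,g)$ to $(v,g\gamma(u,v))$. There is a rainbow cycle above a cycle $C$ of $G$ if and only if the product of the labels around $C$ is the identity.

\subsection{Counting Colorings and the Threshold Question}

Let $P_{DP}(G,\cH)$ be the number of transversals that violate no edge. The \emph{DP color function} $P_{DP}(G,q)$, introduced by Kaul and Mudrock~\cite{KM21}, is the minimum of this number over all $q$-fold covers. For a graph with $n$ vertices and $c$ components, put
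\[
F_G(q)=\sum_{\substack{A\subseteq E(G)\\ A\text{ acyclic}}}(-1)^{|A|}q^{\,n-|A|}=(-1)^{n-c}q^c\,T_G(1-q,1).
\]

\begin{thm}[\cite{KMSU}]\label{thm:old}
If $G$ is bipartite with $m$ edges and $q\geq m+2^m$, then $P_{DP}(G,q)=F_G(q)$.
\end{thm}

For bipartite $G$, let the \emph{threshold} $\tau(G)$ be the least positive integer such that $P_{DP}(G,q)=F_G(q)$ for all $q\geq\tau(G)$. Let $\tau_n$ be the largest threshold of an $n$-vertex bipartite graph. Theorem~\ref{thm:old} gives $\tau_n\leq2^{O(n^2)}$. It is also shown in~\cite{KMSU} that $K_{2,t}$ satisfies the formula exactly when $q\geq t$ or $q=2$. This led to the following question.

\begin{ques}[\cite{KMSU}]\label{ques:main}
Is $\tau_n=O(n)$? Is $\tau_n$ at least bounded by a polynomial in $n$?
\end{ques}

Two other lines of work are relevant. Kane, Lovett, and Rao~\cite{KLR} studied labelings of $K_{t,t}$ by an abelian group in which no cycle sums to zero. They showed that the least possible order of the group is $2^{\Theta(t)}$. Their lower bound does not settle Question~\ref{ques:main}, because a cover may use arbitrary matchings, and because the formula might hold even when no cycle-shattering cover exists.

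Alon, Buci\'c, Sauermann, Zakharov, and Zamir~\cite{ABSZZ} proved that a properly edge-colored $N$-vertex graph of average degree at least $C\log N\log\log N$ has a cycle whose edges have distinct colors. Lin~\cite{L26} recently gave a short proof. A subset of a group is \emph{dissociated} if no nonempty product $g_1^{\pm1}\cdots g_j^{\pm1}$ of distinct members is the identity. It is deduced in~\cite{ABSZZ} that dissociated subsets of a finite group $\Gamma$ have size $O(\log|\Gamma|\log\log|\Gamma|)$. To our knowledge it is open whether the factor $\log\log|\Gamma|$ is needed.

\subsection{Results and Outline of the Paper}

Section~\ref{tools} expresses $P_{DP}(G,\cH)-F_G(q)$ as a sum over the cycles of $G$ and determines the sign of each term. It also constructs cycle-shattering covers. In Section~\ref{bipartite} we deduce the following criterion.

\begin{thm}\label{thm:criterion}
Suppose $G$ is a connected bipartite graph and $q\geq\min\{3\Delta(G),\,\beta(G)+1\}$. Then every $q$-fold cover $\cH$ of $G$ satisfies $P_{DP}(G,\cH)\geq F_G(q)$, with equality if and only if $\cH$ is cycle-shattering.
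\end{thm}

In this range, therefore, $P_{DP}(G,q)=F_G(q)$ if and only if a cycle-shattering $q$-fold cover exists.

\begin{rem}
A $2$-connected graph has no cycle-shattering $q$-fold cover with $q<\Delta(G)$. Indeed, above a spanning tree of $G-v$ lie $q$ disjoint trees, and a vertex of $L(v)$ with two neighbors in one of them is on a rainbow cycle. So for $2$-connected bipartite graphs, Theorem~\ref{thm:criterion} shows that cycle-shattering covers are optimal whenever they exist, except possibly when $\Delta(G)\leq q<3\Delta(G)$. We do not settle that range in general.
\end{rem}

Both $P_{DP}(G,q)$ and $F_G(q)$ are multiplicative over components, and trees have threshold $1$. The next result thus improves Theorem~\ref{thm:old} for every bipartite graph with an edge. Its second part determines the threshold of each connected graph up to a factor of $\beta(G)+1$.

\begin{thm}\label{thm:upper}
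Suppose $G$ is a connected bipartite graph on $n$ vertices with $\beta=\beta(G)\geq1$.
\begin{enumerate}[(i)]
\item $\tau(G)\leq\min\{2^{\beta},\,\beta\,2^{3n/2}\}$.
\item $\tau(G)\leq\beta\,s(G)$ and $s(G)\leq\max\{\tau(G),\beta+1\}$.
\item If $G$ is planar, then $\tau(G)\leq\beta+1\leq n-2$.
\end{enumerate}
\end{thm}

The bound in (iii) is attained by $K_{2,n-2}$ for every $n\geq6$, by the result of~\cite{KMSU} quoted above. In Section~\ref{dense} we show that every dense bipartite graph has a nearly exponential threshold.

\begin{thm}\label{thm:lower}
For each $\delta\in(0,1)$ there is a $c>0$ such that the following holds for all sufficiently large $n$. If $G$ is a connected bipartite graph on $n$ vertices with average degree at least $\delta n$, then $P_{DP}(G,q)>F_G(q)$ whenever $3n\leq q\leq2^{cn/\log n}$.
\end{thm}

Applying this to $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ answers both parts of Question~\ref{ques:main} in the negative.

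\begin{cor}\label{cor:main}
There is a $c>0$ such that $2^{cn/\log n}\leq\tau_n\leq n^22^{3n/2}$ for all sufficiently large $n$.
\end{cor}

We have not been able to close the gap of $\log n$ between the two exponents. The following result, proved in Section~\ref{bipartite}, ties this gap to the problem on dissociated sets.

\begin{pro}\label{pro:group}
If a finite group $\Gamma$ has a dissociated subset of size $d\geq1$, then $\tau_n\leq n^2\,|\Gamma|^{3n/(2d)+2\lceil\log_2n\rceil}$ for all $n$.
\end{pro}

Take $n=d^2$. A proof that $\log\tau_n=\omega(n/\log n)$ would then give $d=o(\log|\Gamma|\log\log|\Gamma|)$, improving the bound of~\cite{ABSZZ}. A proof that $\log\tau_n=\Omega(n)$ would give $d=O(\log|\Gamma|)$.

\section{General Tools}\label{tools}

Nothing in this section requires bipartiteness. We begin with the objects that arise when part of a cover has already been colored.

A \emph{rooted system} $M$ is a loopless multigraph with a root $r$ and the following data. Each vertex $v\neq r$ has a set $L(v)$ of $q$ colors. Each edge $uv$ avoiding $r$ carries a bijection between $L(u)$ and $L(v)$. Each \emph{root edge} $rv$ carries one color from $L(v)$. Some root edges are designated \emph{hard}, and all other edges are \emph{soft}. A color of $v$ is \emph{allowed} if no hard edge at $v$ carries it.

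A \emph{coloring} picks a color for each vertex other than $r$. It violates an edge avoiding $r$ if the two colors correspond, and it violates a root edge $rv$ if $v$ receives the color of that edge. For a set $A$ of soft edges, let $\nu(A)$ count the colorings that use only allowed colors and violate every edge of $A$. Define
\[
\Phi(M)=\sum_A(-1)^{|A|}\nu(A),
\]
where $A$ ranges over the acyclic sets of soft edges. If $r$ is the only vertex, then $\Phi(M)=1$.

Soft edges are contracted as follows. Contracting an edge that avoids $r$ identifies the two color sets through its bijection. Contracting a soft root edge $rv$ gives $v$ the color of that edge and merges $v$ into $r$. Each edge $vw$ with $w\neq r$ then becomes a soft root edge carrying the corresponding color of $w$. Loops are discarded. If a vertex is given a color that is not allowed, we call the result \emph{void} and let $\Phi$ be $0$ on it. For an acyclic set $P$ of soft edges we then have
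\[
\Phi(M/P)=\sum_{A\supseteq P}(-1)^{|A|-|P|}\nu(A),
\]
again with $A$ acyclic. In particular, $\Phi(M)=\Phi(M-e)-\Phi(M/e)$ for every soft edge $e$.

Suppose $M$ is obtained from $M_0$ by adding soft edges $e_1,\dots,e_j$. Suppose also that $\Phi\geq0$ on every system obtained from $M$ by contracting at least one of these edges and deleting any of the others. Then
\begin{equation}\label{eq:union}
\Phi(M_0)-\sum_{i=1}^j\Phi\big((M_0+e_i)/e_i\big)\;\leq\;\Phi(M)\;\leq\;\Phi(M_0).
\end{equation}
To see this, add the edges one at a time. Step $i$ subtracts $\Phi((M_0+e_1+\dots+e_i)/e_i)\geq0$, which proves the upper bound. The upper bound, applied to this contracted system, shows that the amount subtracted is at most $\Phi((M_0+e_i)/e_i)$.

The next two lemmas show that $\Phi$ is positive. Alternating deletion--contraction inductions of this kind go back to work of Oxley~\cite{O78} and Woodall~\cite{W97} on real chromatic roots. The expansion over paths in the first lemma is modeled on the treatment of the forest generating function by Jenssen, Patel, and Regts~\cite{JPR}.

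\begin{lem}\label{lem:local}
Suppose $q\geq3\Delta\geq3$. If $M-r$ is simple and every vertex of $M$ other than $r$ has degree at most $\Delta$, then $\Phi(M)>0$.
\end{lem}

\begin{proof}
For $u\neq r$, let $\cP(M,u)$ be the set of $u,r$-paths made of soft edges, viewed as edge sets. For $c\in L(u)$, let $M_{u,c}$ be obtained by giving $u$ the color $c$ and merging it into $r$. If $c$ is not allowed, then $M_{u,c}$ is void. Otherwise it is $M-u$ with a new soft root edge at each neighbor $v\neq r$ of $u$, carrying the color $c_v$ that corresponds to $c$. An acyclic set either stays acyclic when $u$ and $r$ are identified or contains a unique $u,r$-path. Hence
\begin{equation}\label{eq:paths}
\Phi(M)=\sum_{c\in L(u)}\Phi(M_{u,c})+\sum_{P\in\cP(M,u)}(-1)^{|P|}\Phi(M/P).
\end{equation}

We prove by induction on the number of vertices that $\Phi(M)>0$ and that
\begin{equation}\label{eq:ind}
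\sum_{P\in\cP(M,u)}\Phi(M/P)\leq\Phi(M)\qquad\text{for every }u\neq r.
\end{equation}
This is clear if $r$ is the only vertex. The hypotheses are preserved by deletions and by merging a vertex into $r$. So by induction \eqref{eq:union} is available for the soft root edges of all the smaller systems below.

Fix $u\neq r$ and put $M'=M-u$. Suppose $u$ is incident with $h$ hard edges, $a$ soft root edges, and $d$ other edges, so that $h+a+d\leq\Delta$. Sums over $v$ run over the $d$ neighbors of $u$ other than $r$. For each allowed color $c$ of $u$, \eqref{eq:union} gives
\[
\Phi(M')-\sum_v\Phi(M'_{v,c_v})\leq\Phi(M_{u,c})\leq\Phi(M').
\]
At least $q-h$ colors are allowed, and each map $c\mapsto c_v$ is injective. Summing over $c$ and applying \eqref{eq:paths} to $M'$ and $v$, we obtain
\begin{align*}
\sum_{c\in L(u)}\Phi(M_{u,c})
&\geq(q-h)\Phi(M')-\sum_v\sum_{c'\in L(v)}\Phi(M'_{v,c'})\\
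&=(q-h-d)\Phi(M')+\sum_v\sum_{P'\in\cP(M',v)}(-1)^{|P'|}\Phi(M'/P').
\end{align*}

Exactly $a$ paths $P\in\cP(M,u)$ have one edge, and they satisfy $0\leq\Phi(M/P)\leq\Phi(M')$. Every other path has the form $P=P'+uv$ with $P'\in\cP(M',v)$. In that case $M/P$ is void or is $M'/P'$ with additional soft root edges, so $0\leq\Phi(M/P)\leq\Phi(M'/P')$. Substituting into \eqref{eq:paths} and using \eqref{eq:ind} for $M'$ gives
\begin{align*}
\Phi(M)&\geq(q-h-a-d)\Phi(M')+\sum_v\sum_{P'\in\cP(M',v)}(-1)^{|P'|}\Big(\Phi(M'/P')-\Phi\big(M/(P'+uv)\big)\Big)\\
&\geq(q-h-a-2d)\Phi(M')\;\geq\;\Delta\,\Phi(M')\;>\;0.
\end{align*}
The same bounds give $\sum_{P\in\cP(M,u)}\Phi(M/P)\leq(a+d)\Phi(M')\leq\Delta\,\Phi(M')\leq\Phi(M)$, which is \eqref{eq:ind}.
\end{proof}

\begin{lem}\label{lem:global}
If $\beta(M)\leq q-2$, then $\Phi(M)>0$.
\end{lem}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being clear. Deletion and contraction do not increase $\beta$, so \eqref{eq:union} is available throughout. Since $\Phi$ is multiplicative over the components of $M-r$, each taken with its root edges, we may assume that $M-r$ is connected.

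Let $M_0$ consist of a spanning tree $T$ of $M-r$, all hard edges, and one soft root edge if there is any. If $M_0$ has $k$ root edges, then $\beta_0=\beta(M_0)=\max\{k-1,0\}$. Exactly $\beta(M)-\beta_0$ edges of $M$ lie outside $M_0$, and they are soft. The soft edges of $M_0$ form a forest. By inclusion--exclusion, $\Phi(M_0)$ is therefore the number of colorings violating no edge of $M_0$.

Identify every color set with $\Z_q$ in such a way that the edges of $T$ carry the identity. For $W\subseteq V(T)$, a \emph{shift on $W$} adds one element of $\Z_q$ to the colors of all vertices in $W$. An edge with exactly one end in $W$ is violated by exactly one of the $q$ shifts of a given coloring. All other edges of $M_0$ are unaffected by shifting. Start from a coloring violating no edge of $T$ and shift on $V(T)$. Since $k\leq\beta_0+1<q$, this shows that $\Phi(M_0)>0$.

Let $e$ be an edge outside $M_0$. If $e$ is a root edge, let $f$ be the soft root edge of $M_0$ and let $W=V(T)$. Otherwise let $f$ be an edge on the path in $T$ between the ends of $e$, and let $W$ be the vertex set of a component of $T-f$ that meets at most $\lfloor k/2\rfloor$ root edges of $M_0$. In both cases $e$ and $f$ leave $W$, and at most $\beta_0+1$ edges of $M_0$ leave $W$.

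The soft edges of $M_0+e-f$ form a forest. Thus
\[
\Phi\big((M_0+e)/e\big)\leq\Phi\big((M_0+e-f)/e\big)=|\Omega|,
\]
where $\Omega$ is the set of colorings that violate $e$ and no edge of $M_0-f$. Two members of $\Omega$ are never shifts of each other on $W$, since both violate $e$. Each member has at least $q-1-\beta_0$ shifts that violate no edge of $M_0$. Hence $|\Omega|\leq\Phi(M_0)/(q-1-\beta_0)$, and \eqref{eq:union} yields
\[
\Phi(M)\geq\Phi(M_0)\left(1-\frac{\beta(M)-\beta_0}{q-1-\beta_0}\right)>0.\qedhere
\]
\end{proof}

We can now expand the number of colorings over cycles. The first step is a cancellation in the spirit of Whitney's broken circuit theorem~\cite{W32}.

\begin{lem}\label{lem:cycles}
Suppose $G$ is connected, $q\geq\min\{3\Delta(G),\beta(G)+1\}$, and $\cH$ is a $q$-fold cover of $G$. There are integers $a_C\geq0$, indexed by the cycles of $G$, such that
\[
P_{DP}(G,\cH)-F_G(q)=\sum_C(-1)^{|E(C)|}a_C.
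\]
Moreover, all the $a_C$ are zero if and only if $\cH$ is cycle-shattering.
\end{lem}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ so that every initial segment induces a connected graph. Order the edges so that those incident with $v_1$ are the largest, the remaining ones incident with $v_2$ come next, and so on. For a transversal $T$, let $B(T)$ be the set of edges it violates. Exactly $q^{n-|A|}$ transversals violate all edges of an acyclic set $A$, so
\[
F_G(q)=\sum_T\ \sum_{\substack{A\subseteq B(T)\\A\text{ acyclic}}}(-1)^{|A|}.
\]
The transversals with $B(T)=\emptyset$ contribute $P_{DP}(G,\cH)$. For any other $T$, let $e=\max B(T)$ and cancel $A$ against $A+e$ whenever $e\notin A$ and both sets are acyclic. For each set $A$ that survives, $A+e$ contains a unique cycle $C$, and $e$ is the largest edge $e_C$ of $C$. Write $A+e$ as a disjoint union $E(C)\cup A'$. Then $(-1)^{|A|}=-(-1)^{|E(C)|+|A'|}$, so the required identity holds with
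\[
a_C=\sum_{A'}(-1)^{|A'|}\,\big|\{T:\ E(C)\cup A'\subseteq B(T),\ \max B(T)=e_C\}\big|.
\]
Here $A'$ ranges over the sets of edges outside $C$ that are smaller than $e_C$ and are acyclic in the multigraph $G/C$. In particular, $A'$ contains no chord of $C$.

Fix $C$, let $v_i$ be its first vertex, and put $R=\{v_1,\dots,v_i\}\cup V(C)$. The edge $e_C$ is incident with $v_i$. So every larger edge has an end in $R$, and no smaller edge has an end in $R\setminus V(C)$. Call a choice $\rho$ of one vertex from each $L(v)$, $v\in R$, \emph{admissible} if it violates all edges of $C$ and no edge of $G[R]$ larger than $e_C$.

Given an admissible $\rho$, contract $R$ to a root, discarding loops, to form a rooted system $M_\rho$. Edges of $G-R$ keep their matchings. An edge $uv$ with $u\in R$ and $v\notin R$ becomes a root edge carrying the neighbor of $\rho(u)$ in $L(v)$, and it is hard exactly when it is larger than $e_C$. The sets $A'$ above are precisely the acyclic sets of soft edges of $M_\rho$. Grouping transversals by their restriction to $R$ gives
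\[
a_C=\sum_{\rho\text{ admissible}}\Phi(M_\rho).
\]
The graph $G[R]$ is connected and contains a cycle, so $\beta(M_\rho)=\beta(G)-\beta(G[R])\leq\beta(G)-1$. Also $M_\rho-r$ is simple, and its vertices have the same degrees in $M_\rho$ as in $G$. By Lemma~\ref{lem:local} or Lemma~\ref{lem:global}, every $\Phi(M_\rho)$ is positive.

If $\cH$ is cycle-shattering, no cycle has an admissible choice. Otherwise take a shortest rainbow cycle of $H$, and let it lie above $C$. It has no chord in $H$, so its vertices violate the edges of $C$ and no other edge of $G[V(C)]$. Extend this choice to $R$ one vertex at a time, keeping the colored set connected. A new vertex with $j$ colored neighbors raises the cyclomatic number of the colored subgraph by $j-1$, and that number starts at $1$ or more. Hence $j\leq\min\{\Delta(G),\beta(G)\}<q$, and we can avoid violating any further edge. The resulting choice is admissible, so $a_C>0$.
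\end{proof}

We end the section with three constructions. The first is the labeling of~\cite{KMSU}, applied only outside a spanning tree. The second is a standard device for isolating perfect matchings in planar graphs; see~\cite{DKR,AGGT}.

\begin{lem}\label{lem:covers}
Suppose $G$ is connected and $\beta=\beta(G)\geq1$. Then $G$ has a cycle-shattering $q$-fold cover in each of the following cases:
\begin{enumerate}[(i)]
\item $q\geq2^\beta$;
\item $G$ is planar and $q\geq\beta+1$;
\item $q\geq\beta\,s(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a spanning tree, and let $e_1,\dots,e_\beta$ be the edges outside it.

\emph{(i)} Label the tree edges $0$, and label $e_i$ with $2^{i-1}$ in one direction. The sum around a cycle is a nonempty signed sum of distinct powers of $2$. It is nonzero and has absolute value less than $2^\beta$, so it is nonzero in $\Z_q$.

\emph{(ii)} In a plane embedding, the boundaries of the $\beta$ bounded faces form a basis of the lattice of integer circulations. So there is an integer labeling whose counterclockwise sum around each bounded face is $1$. The counterclockwise sum around a cycle is the number of faces inside it. This lies between $1$ and $\beta$, so it is nonzero in $\Z_q$.

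\emph{(iii)} Put $s=s(G)$ and write $q=js+t$ with $j\geq\beta$ and $0\leq t<s$. Take the disjoint union of $t$ copies of $G$ and $j$ copies $H_1,\dots,H_j$ of a cycle-shattering $s$-fold cover. For each $i\leq\beta$, pair the $t$ copies of $e_i=uv$ with $t$ distinct edges of $H_i$ above $e_i$. Replace each pair $u'v',u''v''$ by $u'v'',u''v'$. The result is a $q$-fold cover.

For $i\leq\beta$, every edge leaving $V(H_i)$ lies above $e_i$. A rainbow cycle contains at most one such edge, and hence none, since a cycle crosses a cut an even number of times. So a rainbow cycle would lie inside some $H_i$ or inside a copy of the spanning tree. Both are impossible.
\end{proof}

\section{Bipartite Graphs}\label{bipartite}

We first prove the criterion, which we restate.

\begin{customthm}{\ref{thm:criterion}}
Suppose $G$ is a connected bipartite graph and $q\geq\min\{3\Delta(G),\,\beta(G)+1\}$. Then every $q$-fold cover $\cH$ of $G$ satisfies $P_{DP}(G,\cH)\geq F_G(q)$, with equality if and only if $\cH$ is cycle-shattering.
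\end{customthm}

\begin{proof}
Every cycle of $G$ is even, so Lemma~\ref{lem:cycles} gives $P_{DP}(G,\cH)-F_G(q)=\sum_Ca_C$. The terms are nonnegative, and they all vanish exactly when $\cH$ is cycle-shattering.
\end{proof}

To bound $s(G)$ we use the halving construction of Kane, Lovett, and Rao~\cite{KLR}, extended to unequal parts and to arbitrary finite groups.

\begin{lem}\label{lem:halving}
Every bipartite graph $G$ on $n\geq2$ vertices has $s(G)\leq2^{3n/2}$. If a finite group $\Gamma$ has a dissociated subset of size $d\geq1$, then also $s(G)\leq|\Gamma|^{3n/(2d)+2\lceil\log_2n\rceil}$.
\end{lem}

\begin{proof}
Let $a,b\geq2$, and suppose a finite group $\Lambda$ has a dissociated subset of size $a-1$. We claim that
\begin{equation}\label{eq:halve}
s(K_{a,b})\leq|\Lambda|\;s(K_{\lceil b/2\rceil,a}).
\end{equation}
Let the parts be $X$ and $Y_0\cup Y_1$, where $|X|=a$ and $|Y_0|,|Y_1|\leq\lceil b/2\rceil$. Let $(g_x)_{x\in X}$ list the identity together with the dissociated set. Put $\gamma(x,y)=g_x$ for $y\in Y_1$ and $\gamma(x,y)=1$ for $y\in Y_0$.

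Consider a cycle meeting both $Y_0$ and $Y_1$, read from a vertex outside $X$. Its product has one factor $g_x^{\pm1}$ for each $x$ at which the cycle passes between $Y_0$ and $Y_1$. There are at least two such $x$, so the product is not the identity. The cover $\cH_1$ defined by $\gamma$ therefore has no rainbow cycle above such a cycle.

The subgraphs induced by $X\cup Y_0$ and $X\cup Y_1$ are edge-disjoint. So there is an $s(K_{\lceil b/2\rceil,a})$-fold cover $\cH_2$ that is cycle-shattering on each of them. Form the product cover, with lists $L_1(v)\times L_2(v)$ and with adjacency required in both coordinates. A rainbow cycle in it would project to rainbow cycles of $\cH_1$ and $\cH_2$ above the same cycle of $K_{a,b}$. No such pair exists, which proves \eqref{eq:halve}.

Now $G$ is a subgraph of some $K_{a,b}$ with $1\leq a\leq b$ and $a+b=n$, and $s(G)\leq s(K_{a,b})$. Iterate \eqref{eq:halve} until one part has a single vertex, at which point $s=1$. This takes at most $2\lceil\log_2n\rceil$ steps. Since $2(\lceil b/2\rceil-1)\leq b-1$, induction shows that the sizes of the dissociated sets required sum to at most $2(a-1)+(b-1)\leq3n/2$.

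For a dissociated set of size $j$ we may use $\Lambda=\Z_2^{\,j}$, which gives the first bound. We may instead use the direct power $\Lambda=\Gamma^{\lceil j/d\rceil}$, with a copy of the given set in each factor, which gives the second.
\end{proof}

\begin{customthm}{\ref{thm:upper}}
Suppose $G$ is a connected bipartite graph on $n$ vertices with $\beta=\beta(G)\geq1$.
\begin{enumerate}[(i)]
\item $\tau(G)\leq\min\{2^{\beta},\,\beta\,2^{3n/2}\}$.
\item $\tau(G)\leq\beta\,s(G)$ and $s(G)\leq\max\{\tau(G),\beta+1\}$.
\item If $G$ is planar, then $\tau(G)\leq\beta+1\leq n-2$.
\end{enumerate}
\end{customthm}

\begin{proof}
Since $G$ has a cycle, $s(G)\geq2$. Thus $q\geq\beta+1$ in every case of Lemma~\ref{lem:covers}, and Theorem~\ref{thm:criterion} gives $P_{DP}(G,q)=F_G(q)$ in each of them. This proves $\tau(G)\leq2^\beta$, $\tau(G)\leq\beta s(G)$, and the first inequality in (iii). Lemma~\ref{lem:halving} completes (i). A planar bipartite graph with a cycle has at most $2n-4$ edges, which completes (iii).

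Finally, if $s(G)>\beta+1$, then Theorem~\ref{thm:criterion} shows that the formula fails at $q=s(G)-1$. Hence $\tau(G)\geq s(G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:group}]
The threshold of a bipartite graph is at most the largest threshold of its components. To each component containing a cycle, apply Theorem~\ref{thm:upper}(ii), the second bound of Lemma~\ref{lem:halving}, and the inequality $\beta\leq n^2$.
\end{proof}

The same argument with Theorem~\ref{thm:upper}(i) gives the upper bound in Corollary~\ref{cor:main}.

\section{Dense Graphs}\label{dense}

It remains to show that a dense graph has no small cycle-shattering cover. We follow the plan of~\cite{ABSZZ} in the form given by Lin~\cite{L26}. One passes to an expanding subgraph, considers the vertices reachable by rainbow paths that use a random set of colors, and bounds the boundary of this set by the effect of adding or deleting one color.

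Those papers color edges. Here the labels that must not repeat belong to vertices, and the reachable set may be concentrated in a few lists, which breaks the boundary estimate. We handle this by truncating the contribution of each list.

\begin{lem}\label{lem:dense}
For each $\delta\in(0,1)$ there is a $c>0$ such that, for all sufficiently large $n$, every $n$-vertex graph $G$ with average degree at least $\delta n$ has $s(G)>2^{cn/\log n}$.
\end{lem}

\begin{proof}
Let $(L,H)$ be a cycle-shattering $q$-fold cover of $G$. Say that the vertices of $L(v)$ have \emph{type} $v$. Put
\[
\ell=\log(qn),\qquad\kappa=\frac{\delta n}{2\ell},\qquad D=\frac{\delta n}{4},\qquad k=\frac D8.
\]
It suffices to prove that $\ell=\Omega(n/\log n)$, with a constant depending on $\delta$. We may therefore assume that $\kappa\geq16$. We also take $n$ large enough that $D\geq8$ and $D^2\geq5n$.

\medskip
\emph{An expanding subgraph.} Write $e(U)$ for the number of edges of $H$ inside $U$. Choose a nonempty $Z\subseteq V(H)$ maximizing $2e(Z)/|Z|-\kappa\log|Z|$, and let $\alpha$ be the maximum. Comparison with $V(H)$ gives $\alpha\geq\delta n/2$. Put $J=H[Z]$ and $N=|Z|$.

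For nonempty $U\subseteq Z$, let $\partial U$ be the number of edges of $J$ leaving $U$. We have $2e(Z)=N(\alpha+\kappa\log N)$ and $2e(Z\setminus U)\leq(N-|U|)(\alpha+\kappa\log N)$, so
\[
2\,\partial U\geq|U|(\alpha+\kappa\log N)-2e(U).
\]
Taking $|U|=1$ shows that $J$ has minimum degree at least $D$. Using $2e(U)\leq|U|(\alpha+\kappa\log|U|)$ gives
\begin{equation}\label{eq:expand}
\partial U\geq\frac\kappa2\,|U|\log\frac N{|U|}.
\end{equation}
Vertices at distance $1$ or $2$ in $H$ have different types, so any cycle of length $3$ or $4$ would be rainbow. Thus $J$ has girth at least $5$, and $N\geq D^2\geq5n$.

\medskip
\emph{The truncated size of a reachable set.} Fix $x\in Z$. For $S\subseteq V(G)$, let $W(S)$ be the set of vertices $y$ for which $J$ has a rainbow $x,y$-path whose internal vertices all have their types in $S$. This set contains $x$ and its neighbors in $J$. Put $w_v(S)=|W(S)\cap L(v)|$.

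Let $\theta(S)$ be the largest real $\theta$ with $\sum_v\min\{w_v(S),\theta\}\geq k\theta$. The value $\theta=1$ qualifies, and equality holds at $\theta(S)$ by continuity. Define
\[
\mu(S)=k\,\theta(S)=\sum_v\min\{w_v(S),\theta(S)\},\qquad f(S)=\log\frac N{\mu(S)}.
\]
Then $1\leq\mu(S)\leq|W(S)|$, so $0\leq f(S)\leq\ell$. If $S\subseteq S'$, then $\theta(S)\leq\theta(S')$, and every $\theta\in[\theta(S),\theta(S')]$ satisfies
\begin{equation}\label{eq:trunc}
\mu(S')-\mu(S)\geq\sum_v\big(\min\{w_v(S'),\theta\}-\min\{w_v(S),\theta\}\big).
\end{equation}
Finally, let $g(S)=\sum_{u\in V(G)}\big(f(S-u)-f(S+u)\big)$. Every term of this sum is nonnegative.

\begin{claim*}
If $|S|\leq D/4$, then $\kappa f(S)\leq4+76\,g(S)/\delta$.
\end{claim*}

To prove the claim, abbreviate $\theta=\theta(S)$ and $\mu=\mu(S)$. Call a type $u$ \emph{heavy} if $w_u(S)>\theta/2$, and let $h$ be the number of heavy types.

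Let $u$ be heavy and let $y\in W(S)\cap L(u)$. A path witnessing $y\in W(S)$ has at most $|S|+2$ types. So it can be extended along at least $D-|S|-2\geq4k$ edges at $y$, and these edges lead into $W(S+u)$. As $y$ varies, the edges so obtained that enter any one list form a matching of size at most $w_u(S)$. Therefore
\[
\sum_v\min\{w_v(S+u),w_u(S)\}\geq4k\,w_u(S).
\]
It follows that $\theta(S+u)\geq4w_u(S)>2\theta$, so $f(S)-f(S+u)>\log2$. Summing over the heavy types gives $h\leq2g(S)$.

If $h\geq k/2$, then $g(S)\geq k/4=\kappa\ell/64\geq\kappa f(S)/64$, and the claim holds. Suppose $h<k/2$, and let $U$ be the set of vertices of $W(S)$ whose types are not heavy. Then $\mu/2\leq\mu-h\theta\leq|U|\leq\mu$. By \eqref{eq:expand}, $\partial U\geq\kappa\mu f(S)/4$.

We now bound $\partial U$ from above. Consider an edge $yz$ of $J$ with $y\in U$ of type $u$ and $z\notin U$ of type $v$. For at most $(h+1)\mu$ such edges, $v$ is heavy or is the type of $x$. Each remaining edge has $z\notin W(S)$ and is of one of two kinds.

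The first kind has $y\notin W(S-v)$. For fixed $v$, these edges have distinct ends $y$, none of heavy type. By \eqref{eq:trunc} applied to $S-v\subseteq S$, their number is at most
\[
\mu-\mu(S-v)\leq\mu\big(f(S-v)-f(S)\big).
\]

The second kind has $y\in W(S-v)$. A witnessing path then avoids $L(v)$, so $z\in W(S+u)\setminus W(S)$. Fix $u$, and let $b$ be the number of these edges. Their ends $z$ are distinct and are not of heavy type, and at most $w_u(S)\leq\theta/2$ of them lie in any one list. So \eqref{eq:trunc} applied to $S\subseteq S+u$ gives $\mu(S+u)\geq\mu+b$. Moreover, $b\leq n\theta/2=16\mu/\delta$. Hence
\[
f(S)-f(S+u)\geq\log\Big(1+\frac b\mu\Big)\geq\frac b{\mu+b}\geq\frac{\delta b}{17\mu}.
\]

Adding the three contributions and dividing by $\mu$, we get
\[
\frac{\kappa f(S)}4\leq h+1+\frac{17}{\delta}\,g(S)\leq1+\frac{19}{\delta}\,g(S).
\]
This proves the claim.

\medskip
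\emph{Random sets of types.} Let $S_j$ be a uniformly random $j$-subset of $V(G)$, and put $\phi_j=\E f(S_j)$. The sequence $\phi_j$ is nonincreasing, and $\phi_0\leq\ell$.

Suppose $S$ and $S'$ are disjoint. If some $y\in W(S)\cap W(S')$ were neither $x$ nor a neighbor of $x$, then two witnessing paths would together form a rainbow cycle. Hence $|W(S)|+|W(S')|\leq N+n\leq6N/5$. For $j\leq n/2$, a uniformly random pair of disjoint $j$-sets thus shows that $\E|W(S_j)|\leq3N/5$. By Jensen's inequality, $\phi_j\geq\log(5/3)>1/2$.

For $1\leq j\leq D/4$ we have
\[
\E\,g(S_j)=j(\phi_{j-1}-\phi_j)+(n-j)(\phi_j-\phi_{j+1})\leq n(\phi_{j-1}-\phi_{j+1}).
\]
Take expectations in the claim. Since $4\leq\kappa\phi_j/2$ and $\phi_j\geq\phi_{j+1}$, we obtain
\[
\phi_{j-1}\geq\Big(1+\frac{\delta\kappa}{152\,n}\Big)\phi_{j+1}.
\]
Applying this for $j=1,3,\dots,2t-1$, where $t=\lfloor D/8\rfloor\geq\delta n/64$, gives
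\[
\ell\geq\phi_0\geq\frac12\Big(1+\frac{\delta\kappa}{152\,n}\Big)^{t}.
\]
As $\kappa\leq n$, it follows that $\log(2\ell)\geq c_0\delta^2\kappa$ for an absolute constant $c_0>0$. That is, $\ell\log(2\ell)\geq c_0\delta^3n/2$, and so $\ell=\Omega(n/\log n)$.
\end{proof}

\begin{customthm}{\ref{thm:lower}}
For each $\delta\in(0,1)$ there is a $c>0$ such that the following holds for all sufficiently large $n$. If $G$ is a connected bipartite graph on $n$ vertices with average degree at least $\delta n$, then $P_{DP}(G,q)>F_G(q)$ whenever $3n\leq q\leq2^{cn/\log n}$.
\end{customthm}

\begin{proof}
Take $c$ from Lemma~\ref{lem:dense}. For $q$ in the stated range, no $q$-fold cover of $G$ is cycle-shattering. Since $q\geq3\Delta(G)$, Theorem~\ref{thm:criterion} gives $P_{DP}(G,\cH)>F_G(q)$ for every $q$-fold cover $\cH$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov, and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, arXiv:2309.04460.

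\bibitem{AGGT} R. Arora, A. Gupta, R. Gurjar, and R. Tewari, Derandomizing isolation lemma for $K_{3,3}$-free and $K_5$-free bipartite graphs, arXiv:1411.7614.

\bibitem{DKR} S. Datta, R. Kulkarni, and S. Roy, Deterministically isolating a perfect matching in bipartite planar graphs, arXiv:0802.2850.

\bibitem{DZ23} F. Dong and M. Zhang, An improved lower bound of $P(G,L)-P(G,k)$ for $k$-assignments $L$, \emph{J. Combin. Theory Ser. B} 161 (2023), 109--119.

\bibitem{D92} Q. Donner, On the number of list-colorings, \emph{J. Graph Theory} 16 (1992), 239--245.

\bibitem{DP18} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{JPR} M. Jenssen, V. Patel, and G. Regts, Improved bounds for the zeros of the chromatic polynomial via Whitney's Broken Circuit Theorem, arXiv:2309.10928.

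\bibitem{KLR} D. Kane, S. Lovett, and S. Rao, The independence number of the Birkhoff polytope graph, and applications to maximally recoverable codes, arXiv:1702.05773.

\bibitem{KM21} H. Kaul and J. A. Mudrock, On the chromatic polynomial and counting DP-colorings of graphs, \emph{Adv. in Appl. Math.} 123 (2021), 102131.

\bibitem{KMSU} H. Kaul, J. A. Mudrock, G. Sharma, and A. Ullyot, The DP color function of bipartite graphs, arXiv:2608.02335.

\bibitem{KS90} A. V. Kostochka and A. Sidorenko, Problem session of the Prachatice conference on graph theory, \emph{Ann. Discrete Math.} 51 (1992), 380.

\bibitem{L26} A. D. Lin, A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs, arXiv:2611.05034.

\bibitem{O78} J. G. Oxley, Colouring, packing and the critical problem, \emph{Quart. J. Math. Oxford} 29 (1978), 11--22.

\bibitem{T09} C. Thomassen, The chromatic polynomial and list colorings, \emph{J. Combin. Theory Ser. B} 99 (2009), 474--479.

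\bibitem{WQY17} W. Wang, J. Qian, and Z. Yan, When does the list-coloring function of a graph equal its chromatic polynomial, \emph{J. Combin. Theory Ser. B} 122 (2017), 543--549.

\bibitem{W32} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\bibitem{W97} D. R. Woodall, The largest real zero of the chromatic polynomial, \emph{Discrete Math.} 172 (1997), 141--153.

\bibitem{ZD26} M. Zhang and F. Dong, When chromatic polynomials coincide with list-color functions: a threshold linear in the maximum degree, arXiv:2609.08540.

\end{thebibliography}

\end{document}
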